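# Lipschitz selections in quadratic time in every dimension, and in time $N\log N$ over Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fefferman asked how much work is needed to compute a Lipschitz selection of a polytope-valued map from an $N$-point metric space to $\mathbb R^D$, with Lipschitz constant optimal up to a factor $C(D)$. For polytopes with boundedly many facets, we show that the answer is $\Theta(N^2)$ for every $D$. For subsets of $\mathbb R^n$, we show that $O(N\log N)$ work and $O(N)$ storage suffice, without enlarging the polytopes. This answers a second question of Fefferman. In the plane, we improve the factor in Shvartsman's quadratic-time algorithm from 3 to 2. All algorithms are deterministic.

## 1. Introduction

Let $(E,\rho)$ be an $N$-point pseudometric space. For each $x\in E$, let $F(x)\subset\mathbb R^D$ be a nonempty convex polyhedron, possibly unbounded, given by linear inequalities. Let $M\ge N$ be the total number of inequalities. A *selection* is a map $f:E\to\mathbb R^D$ with $f(x)\in F(x)$ for all $x$. We use the maximum norm $\|\cdot\|$ on $\mathbb R^D$ and put
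$$|F|=\inf\{\operatorname{Lip}f: f\text{ is a selection of }F\}.$$

The model of computation is that of [S25]: exact real arithmetic, comparisons and memory accesses have unit cost. Storage does not count a read-only table of input distances.

Fefferman's problem ([FI, §8.7], [S25, Problem 1.1]) is to compute a selection with $\operatorname{Lip}f\le C(D)|F|$, and to determine how the optimal work scales with $N$.

### Previous results

The best results I know of are the following.

* **The plane, with a given threshold.** Shvartsman [S25, Theorem 1.3] treats half-planes. Given $\lambda$, his algorithm either shows that there is no $\lambda$-Lipschitz selection or returns a $3\lambda$-Lipschitz one, with $O(N^2)$ work and storage. For polygons his bound is $O(M^2)$. He obtains factor 1 with $O(N^4\log N)$ work [S25, §7.2].
* **The plane, without a threshold.** A selection of half-planes that is optimal up to an absolute constant can be computed with $O(N^3)$ work [S20, S23].
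* **Subsets of $\mathbb R^n$.** Fefferman and Pegueroles [FP] obtain $O(N\log N)$ work for every $D$, given a threshold. However, their $f(x)$ is only guaranteed to lie in a $(1+\tau)$-dilate of $F(x)$, where $\tau>0$. Fefferman asked whether $O(N\log N)$ work and $O(N)$ storage are possible for true selections. This is recorded in [S25, Remark 1.4] as open even for $D=1$.
* **General linear programming.** Linear programming is now known to be strongly polynomial [OA]. The improved bound of [LTF] has degree 50 in the number of constraints, which here is at least of order $N^2$. For $D=2$ the program has two variables per inequality, and fast numerical methods exist for the associated generalized flow problems [JKLS]. Their costs depend on the accuracy and on the numerical size of the data.

### New results

**Theorem 1 (every dimension).** *Fix $D\ge1$ and $\varepsilon>0$. One can compute a selection $f$ and a number $\lambda$ with*
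$$\operatorname{Lip}f\le\lambda\le C(D,\varepsilon)\,|F|,$$
*or determine that $|F|=\infty$, using $O(N^2+M^{1+\varepsilon})$ work and $O(M^{1+\varepsilon})$ storage. In particular, if $M=O(N)$, a factor $C(D)$ is achieved with $O(N^2)$ work.*

*The work bound remains valid if $\rho$ is replaced by symmetric nonnegative weights that need not satisfy the triangle inequality.*

*Conversely, every deterministic algorithm achieving a finite factor must read at least $\lfloor N/3\rfloor^2$ distances in the worst case, even if every $F(x)$ is a half-space.*

The second paragraph covers distance oracles that are accurate only up to a constant factor, as in [S25, §7.3].

**Theorem 2 (Euclidean domains).** *Fix $n,D\ge1$, and let $E\subset\mathbb R^n$ carry the Euclidean metric. One can compute a selection $f$ and a number $\lambda$ with $\operatorname{Lip}f\le\lambda\le C(n,D)|F|$ using $O(M\log M)$ work and $O(M)$ storage.*

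**Theorem 3 (the plane).** *Let $D=2$.*

*(a) Given $\lambda>0$, one can either show that there is no $\lambda$-Lipschitz selection or return a $2\lambda$-Lipschitz selection, using $O(NM+M\log M)$ work and $O(M)$ storage.*

*(b) If $M=O(N)$, $|F|<\infty$ and $0<\varepsilon\le1$, one can compute a selection with $\operatorname{Lip}f\le(2+\varepsilon)|F|$ using $O(N^2\log(2/\varepsilon))$ work.*

The constants in Theorems 1 and 2 are large and have not been optimized. I do not claim that the factor 2 is best possible.

### Method and credit

Fourier–Motzkin elimination along a direction behaves well for Lipschitz maps when the bounding hyperplanes are uniformly transversal to that direction. We discard the other constraints, solve the remaining problem, and repeat for several directions. Each constraint is discarded only a few times. We then combine the answers by a *Lipschitz voting map*, whose value lies in every convex set containing almost all of its arguments. Voting also lets us work with small samples of the constraints, which makes the algorithms fast.

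Several ideas are borrowed. Voting maps are analogues of the near-unanimity operations of universal algebra [BP]. Induction on dimension through pairs of constraints is in the spirit of Shvartsman's work on affine-set-valued maps [S01]. Our sampling uses Clarkson's reweighting [Cl], followed by a vote as in boosting [Sc]. The use of anchors and near neighbours resembles [TZ]. Theorem 3 keeps the feasibility test of [S25] and replaces its metric projection by a Steiner-type point (compare [PY]).

### Standard tools

We use the following deterministic algorithms, with all dimensions fixed.

* **(T1)** A linear program with $k$ constraints can be solved with $O(k)$ work [Me].
* **(T2)** Given $k$ linear inequalities with positive weights and an integer $R\ge2$, one can find a *$1/R$-net* of size $O(R\log R)$ with $kR^{O(1)}$ work [Ma, CM]. This is a subfamily such that any point satisfying it violates at most $1/R$ of the total weight. (The weighted case follows from the unweighted one: repeat an inequality of relative weight $w$ exactly $\lceil kw\rceil$ times and take a $1/(2R)$-net.)
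* **(T3)** For $k$ points of $\mathbb R^n$, one can construct a graph on them with $O(k)$ edges whose path metric is at most twice the Euclidean metric. This takes $O(k\log k)$ work and $O(k)$ storage [CK].
* **(T4)** In a weighted graph on $N$ vertices, one can find with $O(N^2)$ work a subgraph with $O(N^{3/2})$ edges that preserves distances within a factor 3 [RTZ].

Classes of points at infinite distance from each other can be treated separately, so we assume $\rho$ is finite. Then $|F|<\infty$ exactly when the polyhedra in each zero-distance class have a common point, which (T1) checks. From Section 4 onward we assume $|F|<\infty$.

Logarithms have base 2. The letter $C$ denotes constants depending only on the fixed dimensions. Products of normed spaces carry the maximum norm.

## 2. The plane

Discard trivial inequalities and write the others as $\langle h_i,f(x_i)\rangle\le\beta_i$, with $\|h_i\|_1=1$. For a vector $c=(c_i)$ put
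$$P(c)=\{u\in\mathbb R^2:\langle h_i,u\rangle\le c_i\text{ for all }i\}.$$
Let $\Omega$ be the set of pairs $(g,c)$ such that the horizontal and vertical lines through $g$ both meet $P(c)$. Taking convex combinations of the meeting points shows that $\Omega$ is convex.

**Lemma 4.** *There is a 2-Lipschitz map $S:\Omega\to\mathbb R^2$ with $S(g,c)\in P(c)$. Once the $h_i$ are sorted by angle, $S$ can be evaluated with $O(M)$ work.*

*Proof.* For $\sigma\in\{\pm1\}^2$, let $I_\sigma$ index the normals in the closed quadrant with signs $\sigma$. We define a map $S_\sigma$ for $\sigma=(1,1)$. The other three are obtained by reflecting the coordinates. Put
$$K=\{u:u_1\le g_1,\ u_2\le g_2,\ \langle h_i,u\rangle\le c_i\ (i\in I_\sigma)\},$$
$$H(\theta)=\max_{u\in K}\langle\theta,u\rangle,\qquad S_\sigma(g,c)=\int_{[0,1]^2}\nabla H(\theta)\,d\theta .$$
The polyhedron $K$ is nonempty. For almost every $\theta\in[0,1]^2$, the gradient $\nabla H(\theta)$ is the unique maximizer.

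*Lipschitz bound.* If $(g,c)$ moves by at most $\eta$, the new set $K'$ contains $K-\eta(1,1)$, and $K$ contains $K'-\eta(1,1)$. So $H(\theta)$ changes by at most $\eta(\theta_1+\theta_2)$. The first coordinate of $S_\sigma$ equals
$$\int_0^1\big(H(1,t)-H(0,t)\big)\,dt. \tag{1}$$
It therefore changes by at most $\eta\int_0^1(1+2t)\,dt=2\eta$. The second coordinate is symmetric. Thus each $S_\sigma$ is 2-Lipschitz.

*Membership.* Let $(g,c)\in\Omega$. If $g\in P(c)$, then $S_\sigma(g,c)=g$ for all $\sigma$.

Otherwise choose $A=g-(a,0)$ and $B=g-(0,b)$ in $P(c)$. If $g$ violates inequality $i$, then $ah_{i1}>0$ and $bh_{i2}>0$. So all violated normals lie in one open quadrant $\sigma$. After reflection, $\sigma=(1,1)$ and $a,b>0$.

Let $p$ maximize over $K$ a functional with strictly positive coefficients. Then $p$ lies in the triangle $ABg$. Indeed, otherwise the segment $[p,g]$ would meet $[A,B]\subset K$ at a point with a larger value of the functional. The three points $A,B,g$ satisfy every inequality outside $I_\sigma$, so $p$ does too. Hence $p\in P(c)$, and averaging gives $S_\sigma(g,c)\in P(c)$.

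*Gluing.* Let $\Omega_\sigma$ be the part of $\Omega$ where $g$ satisfies all inequalities outside $I_\sigma$. These four sets are convex and relatively closed, and they cover $\Omega$. They overlap only where $g\in P(c)$, and there the maps $S_\sigma$ agree. Define $S=S_\sigma$ on $\Omega_\sigma$. Any segment in $\Omega$ is covered by at most four closed subsegments on which $S$ is 2-Lipschitz. So $S$ is 2-Lipschitz.

Finally, the usual scan of sorted half-planes gives the boundary of $K$ with linear work. Then (1) is the integral of an explicit piecewise linear function with $O(M)$ pieces. ∎

**Proof of Theorem 3(a).** Put $c_i(x)=\beta_i+\lambda\rho(x,x_i)$. For each $x$, use (T1) to test whether $P(c(x))$ is empty. If it is not, find the endpoints $l_k(x)\le r_k(x)$ of its projection to the $k$-th axis, for $k=1,2$. They may be infinite.

A $\lambda$-Lipschitz selection satisfies $f(x)\in P(c(x))$. So we may report that none exists unless
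$$P(c(x))\ne\emptyset,\qquad l_k(x)\le r_k(y)+\lambda\rho(x,y)\qquad\text{for all }x,y,k. \tag{2}$$

Suppose (2) holds. Put $g_k(x)=\min_y\big(r_k(y)+\lambda\rho(x,y)\big)$. If all $r_k(y)$ are infinite, take instead a constant at least as large as every $l_k(x)$. Then $l_k\le g_k\le r_k$, so $x\mapsto(g(x),c(x))$ is a $\lambda$-Lipschitz map into $\Omega$.

The map $f(x)=S(g(x),c(x))$ is $2\lambda$-Lipschitz, and $f(x)\in P(c(x))\subset F(x)$. We sort once and spend $O(M)$ work on each point, reusing the storage. ∎

**Remark.** Suppose every restriction of $F$ to at most four points has a $\lambda$-Lipschitz selection. Each such selection extends to a $\lambda$-Lipschitz map on $E$. Helly's theorem then gives the first part of (2). The second part follows because each finite endpoint is determined by at most two inequalities. So the four-point finiteness principle holds in this setting with constant 2, improving the constant 3 of [S23].

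## 3. Lipschitz voting

**Lemma 5.** *For all $d,q\ge0$ there are an integer $m=m(d,q)$ and a Lipschitz map $\Phi_{d,q}:(\mathbb R^d)^m\to\mathbb R^d$, computable with a bounded number of operations, with the following property. If a convex set contains $p_j$ for all but at most $q$ indices $j$, then it contains $\Phi_{d,q}(p_1,\dots,p_m)$.*

In particular, the value always lies in the convex hull of the arguments.

*Proof.* For $q=0$, use the identity. Given $\Phi_{d,1}$ and $\Phi_{d,q}$, apply $\Phi_{d,q}$ to $m(d,1)$ disjoint blocks of arguments, and apply $\Phi_{d,1}$ to the results. If at most $q+1$ arguments lie outside a convex set, then at most one block has more than $q$ of them. This defines $\Phi_{d,q+1}$.

It remains to treat $q=1$, which we do by induction on $d$. For $d=0$, take $m=2$. For $d\ge1$, put $k=m(d-1,1)$ and $m=2(2d+1)k+1$. Let $o$ be the coordinatewise median of the $p_j$. Let $s$ be the $(2dk)$-th largest of the numbers $\|p_j-o\|$. Both are Lipschitz functions of $p=(p_1,\dots,p_m)$.

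*Weights.* A *pattern* $\alpha$ consists of a signed coordinate functional $\xi(u)=\pm u_l$ and $2k$ distinct indices $i_1,j_1,\dots,i_k,j_k$. Write $a_\nu=p_{i_\nu}-o$ and $b_\nu=p_{j_\nu}-o$, and define
$$w_\alpha=\Big[\min_{\nu\le k}\min\big\{\tfrac s4-\xi(a_\nu),\ \ 2s-\|a_\nu\|,\ \ \xi(b_\nu)-\tfrac{3s}4,\ \ 2\xi(b_\nu)-\|b_\nu\|\big\}\Big]_+ .$$
Each $w_\alpha$ is Lipschitz, and $0\le w_\alpha\le2s$. We claim that
$$W:=\sum_\alpha w_\alpha\ge s/4. \tag{3}$$

Suppose $s>0$. At least $2dk$ indices have $\|p_j-o\|\ge s$. So for some $\xi$, there are $k$ indices with $\xi(p_j-o)=\|p_j-o\|\ge s$. Use these as the $j_\nu$.

More than $(2d+1)k$ indices have $\xi(p_i-o)\le0$, and fewer than $2dk$ have $\|p_i-o\|>s$. So we can choose $k$ indices $i_\nu$ with $\xi(a_\nu)\le0$ and $\|a_\nu\|\le s$. This pattern has weight at least $s/4$, proving (3).

*Candidates.* Work on the open set $\{w_\alpha>0\}$, where $s>0$. For $e_\nu=b_\nu-a_\nu$ we have
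$$\xi(e_\nu)\ge s/2,\qquad \|e_\nu\|\le2\xi(b_\nu)+2s\le 2\xi(e_\nu)+\tfrac52s\le7\xi(e_\nu).$$
The segment $[a_\nu,b_\nu]$ meets the hyperplane $\{\xi=s/2\}$ at
$$z_\nu=a_\nu+\big(\tfrac s2-\xi(a_\nu)\big)\frac{e_\nu}{\xi(e_\nu)}.$$
The quotient $e_\nu/\xi(e_\nu)$ has norm at most 7 and local Lipschitz constant at most $C/s$. Its coefficient is Lipschitz and has size at most $Cs$. Hence $z_\nu$ is locally $C$-Lipschitz in $p$, and $\|z_\nu\|\le Cs$.

Apply $\Phi_{d-1,1}$ to the other $d-1$ coordinates of $z_1,\dots,z_k$. This gives a point $c_\alpha$ in the same hyperplane. It too is locally $C$-Lipschitz, with $\|c_\alpha\|\le Cs$.

A convex set containing all but one of the $p_j$ contains all but one of the points $o+z_\nu$, because the pairs of indices are disjoint. By induction, it contains $o+c_\alpha$.

*Averaging.* Put $\psi_\alpha=(w_\alpha/W)c_\alpha$ where $w_\alpha>0$, and $\psi_\alpha=0$ elsewhere. Define
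$$\Phi_{d,1}=o+\sum_\alpha\psi_\alpha .$$
If $s>0$, this is a convex combination of the points $o+c_\alpha$. If $s=0$, it equals $o$, and at least two of the $p_j$ equal $o$. In both cases the required membership holds.

By (3), $\psi_\alpha$ is locally $C$-Lipschitz on $\{w_\alpha>0\}$, and $\|\psi_\alpha\|\le Cw_\alpha$ everywhere. If $w_\alpha>0$ along a segment $[p,p']$, the first fact gives $\|\psi_\alpha(p)-\psi_\alpha(p')\|\le C\|p-p'\|$. If $w_\alpha$ vanishes somewhere on the segment, the second fact gives the same bound. So $\Phi_{d,1}$ is Lipschitz. ∎

## 4. Eliminating one coordinate

We enlarge the class of problems so that it is closed under elimination. A *constraint in dimension $d$* consists of a point $x$ of a pseudometric space, called its *site*, and an inequality
$$\langle h,u\rangle\le\beta+\lambda s,\qquad h\in\mathbb R^d,\quad s\ge0, \tag{4}$$
in the unknowns $(u,\lambda)$. An *instance* $I$ is a finite list of constraints.

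A *solution* is a pair $(f,\lambda)$ such that $\lambda\ge0$, the map $f$ is $\lambda$-Lipschitz on the sites, and $(f(x),\lambda)$ satisfies every constraint at $x$. Let $\operatorname{opt}(I)$ be the least such $\lambda$. A *$K$-solution* is a solution with $\lambda\le K\operatorname{opt}(I)$. The original problem has all $s=0$ and optimum $|F|$. Every instance constructed below has finite optimum.

Increasing $\lambda$ preserves solutions. Also, $f$ extends to the whole ambient space with the same Lipschitz constant, by McShane's formula in each coordinate. Thus we may add a site, carrying the constraint $0\le0$, without changing the optimum.

### Directions

For $d\ge1$, put $m=m(d,d-1)$ and
$$v_t=(t^{d-1},\dots,t,1),\qquad t=1,\dots,m.$$
Define the linear map $\pi_t:\mathbb R^d\to\mathbb R^{d-1}$ by $u=(\pi_tu,0)+u_dv_t$.

Any $d$ of the $v_t$ form a basis. So there is $\kappa=\kappa(d)\ge1$ such that every $h\ne0$ satisfies
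$$\|h\|_1\le\kappa|\langle h,v_t\rangle| \tag{5}$$
for all but at most $d-1$ values of $t$. Call a constraint *$t$-transversal* if $h\ne0$ and (5) holds.

Fix $t$ and write $u'=\pi_tu$. After division by $|\langle h,v_t\rangle|$, a $t$-transversal constraint is either an *upper* constraint $c$ or a *lower* constraint $e$:
$$u_d\le\ell_c(u')+\lambda s_c,\qquad\text{or}\qquad u_d\ge\ell_e(u')-\lambda s_e .$$
Here $\ell_c,\ell_e$ are affine and $\kappa$-Lipschitz, and $s_c,s_e\ge0$. Denote the sites by $x_c,x_e$.

For any point $z$ of the ambient space, let $[c,e;z]$ be the following constraint in dimension $d-1$, with site $z$:
$$\ell_e(u')-\ell_c(u')\le\lambda\big(s_c+s_e+\rho(x_c,z)+\rho(z,x_e)\big).$$

**Lemma 6.** *(a) If $(f,\lambda)$ solves $I$, with $f$ extended to the ambient space, then $(\pi_tf,C\lambda)$ solves every instance made of constraints $[c,e;z]$ with $c,e\in I$.*

*(b) Let $f'$ be $\mu$-Lipschitz, and put*
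$$U_c=\ell_c(f'(x_c))+\mu s_c,\qquad L_e=\ell_e(f'(x_e))-\mu s_e. \tag{6}$$
*If $(f'(z),\mu)$ satisfies $[c,e;z]$, then $L_e-U_c\le2\kappa\mu\big(\rho(x_c,z)+\rho(z,x_e)\big)$.*

*Proof.* For (a), the last coordinate of $f$ is $\lambda$-Lipschitz, so
$$\ell_e(\pi_tf(x_e))-\ell_c(\pi_tf(x_c))\le\lambda\big(s_c+s_e+\rho(x_c,x_e)\big).$$
Moving both evaluation points to $z$ costs at most $\kappa\|\pi_t\|\lambda\big(\rho(x_c,z)+\rho(z,x_e)\big)$.

For (b), move the evaluation points from $z$ to $x_c$ and $x_e$, and use $1+\kappa\le2\kappa$. ∎

### Lifting and voting

Suppose that $f'$ is $\mu$-Lipschitz and has the following property.

> $(*)$ For every upper $c$ and lower $e$, there is a point $z$ with $\rho(x_c,z)+\rho(z,x_e)=\rho(x_c,x_e)$ such that $(f'(z),\mu)$ satisfies $[c,e;z]$.

Define
$$\tau(x)=\min_c\big(U_c+2\kappa\mu\rho(x,x_c)\big),\qquad f^t=(f',0)+\tau v_t. \tag{7}$$
If there are no upper constraints, let $\tau$ be a constant at least as large as every $L_e$. We have $\tau(x_c)\le U_c$, and Lemma 6(b) gives $\tau(x_e)\ge L_e$. So $(f^t,C\mu)$ solves the $t$-transversal part of $I$.

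Suppose this has been done for every $t$, with parameters $\mu_t\le C\operatorname{opt}(I)$. Put
$$f(x)=\Phi_{d,d-1}\big(f^1(x),\dots,f^m(x)\big). \tag{8}$$
Let $\lambda$ be the least number that is at least $C\max_t\mu_t$ and satisfies the constraints with $h=0$. For $C$ large enough, $f$ is $\lambda$-Lipschitz. With this $\lambda$, each constraint with $h\ne0$ holds for all but at most $d-1$ of the $f^t$. By Lemma 5, it holds for $f$. Hence $(f,\lambda)$ is a $C$-solution of $I$.

**Proposition 7.** *A $C$-solution of an instance with $M$ constraints can be computed with $M^{O(1)}$ work.*

*Proof.* In dimension zero, the optimum is the maximum of $0$ and the numbers $-\beta/s$ with $s>0$. In dimension $d$, for each $t$, recursively solve the instance of all constraints $[c,e;x_c]$, retaining all sites. By Lemma 6(a), its optimum is at most $C\operatorname{opt}(I)$. Its solutions have property $(*)$. Apply (7) and (8). ∎

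**Remark.** The resulting $\lambda$ is at most $C$ times the lower bound imposed by a single constraint with $h=0$ arising in the recursion, or is zero. That constraint descends from at most $2^D$ original constraints. With Lemma 6(a), this gives a short proof, in our finite polyhedral setting, of the Fefferman–Shvartsman finiteness principle with its sharp number $2^D$ [FS].

## 5. Reducing the size of an instance

Consider the following *reweighting procedure* for $k$ linear inequalities, all initially of weight 1. In each round, compute a $1/R$-net and receive an arbitrary point satisfying it. Then multiply by $R$ the weight of every inequality that the point violates.

**Lemma 8.** *In $T$ rounds, each inequality is violated at most $(T+\log k)/\log R$ times.*

*Proof.* The total weight at most doubles in each round. An inequality violated $j$ times therefore has weight $R^j\le2^Tk$. ∎

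Let $I$ be an instance in dimension $D$ with $M$ constraints. We regard its sites as a set $X$ of $M$ distinct elements, placing copies of a repeated site at distance zero.

A *neighbour list* $\mathcal N(x)$ consists of $b$ elements of $X$ nearest to $x$, together with their distances from $x$. Ties are resolved in a fixed way. Let $r(x)$ be the largest listed distance. Then $r$ is 1-Lipschitz, and
$$x'\notin\mathcal N(x)\quad\Longrightarrow\quad r(x)\le\rho(x,x'). \tag{9}$$

**Proposition 9.** *There are positive integers $T,a,R_0,C$, depending only on $D$, with the following property. Let $R\ge R_0$ be an integer with $b=R^3\le M$. Suppose any neighbour list can be retrieved with $O(b^4)$ work.*

*Then a $CK$-solution of $I$ can be computed from $T$ successive calls for $K$-solutions of instances in dimension $D$. Each has at most $M/R$ constraints, with sites in $X$. Apart from these calls, the work is $O(M\log M+MR^a)$ and the storage is $O(M+R^a)$.*

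It is essential that $T$ and $C$ do not depend on $R$.

*Proof.* **Step 1: anchors.** Process the points in order of increasing $r$. If $\mathcal N(x)$ meets the list of a previously chosen anchor $y$, put $y(x)=y$. Otherwise make $x$ an anchor, mark the elements of its list, and put $y(x)=x$. The anchors have disjoint lists, so the set $Y$ of anchors satisfies
$$|Y|\le M/b,\qquad \rho(x,y(x))\le2r(x). \tag{10}$$

**Step 2: a coarse instance.** We eliminate coordinates using only neighbouring pairs. For each word $\omega$ of at most $D$ successive direction indices, we define an instance $I_\omega$ on $X$, in dimension $d=D-|\omega|$, and a linear map $\pi_\omega:\mathbb R^D\to\mathbb R^d$.

Start with $I_\emptyset=I$ and $\pi_\emptyset=\mathrm{id}$. Put $\pi_{\omega t}=\pi_t\pi_\omega$. Let $I_{\omega t}$ consist of all $[c,e;x_c]$ such that $c,e$ are upper and lower constraints of $I_\omega$ for direction $t$, and $x_e\in\mathcal N(x_c)$.

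There are boundedly many words. If $I_\omega$ has at most $k$ constraints per site, then $I_{\omega t}$ has at most $bk^2$. So all constraints at a given site can be generated from scratch with $b^{O(1)}$ work.

Define an instance $\widehat I$ on $Y$, in dimension $D$, as follows. For every $\omega$ and every constraint (4) of $I_\omega$ at $x$, include the constraint
$$\langle h,\pi_\omega u\rangle\le\beta+\lambda\big(s+\|h\|_1r(x)\big)\qquad\text{at }y(x). \tag{11}$$
If $(f,\lambda)$ solves $I$, then $(\pi_\omega f,C\lambda)$ solves $I_\omega$, by Lemma 6(a). By (10), $(f|_Y,2C\lambda)$ then solves $\widehat I$. Thus
$$\operatorname{opt}(\widehat I)\le C\operatorname{opt}(I). \tag{12}$$

**Step 3: extending a coarse solution.** Let $(g,\lambda)$ solve $\widehat I$, and put $z_\omega(x)=\pi_\omega g(y(x))$. We construct maps $f_\omega:X\to\mathbb R^d$ and constants $C_d\ge1$ with three properties:

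1. $(f_\omega,C_d\lambda)$ solves $I_\omega$.
2. $\|f_\omega(x)-z_\omega(x)\|\le C_d\lambda r(x)$ for all $x$.
3. Each value $f_\omega(x)$ can be computed with $b^{O(1)}$ work.

Constraints with $h=0$ occur unchanged in (11), so they already hold. This settles the case $d=0$.

For $d\ge1$, fix $t$ and argue by induction. Put $f'=f_{\omega t}$ and $\mu=C_{d-1}\lambda$. Define $U_c,L_e$ by (6) for the $t$-transversal constraints of $I_\omega$. Let $\zeta$ be the last coordinate of $z_\omega$.

For an upper constraint $c$ at $x$, (11) and (5) give
$$\zeta(x)\le\ell_c(z_{\omega t}(x))+\lambda s_c+\kappa\lambda r(x).$$
Apply property 2 for $f'$, and treat lower constraints symmetrically. We get
$$U_c\ge\zeta(x_c)-2\kappa\mu r(x_c),\qquad L_e\le\zeta(x_e)+2\kappa\mu r(x_e). \tag{13}$$

By (10), $|\zeta(x)-\zeta(x')|\le C\lambda\big(\rho(x,x')+2r(x)+2r(x')\big)$. Since $r$ is 1-Lipschitz, there is a constant $B\ge2\kappa$, depending only on $D$, such that
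$$|\zeta(x)-\zeta(x')|+2\kappa\mu r(x')\le B\mu\big(r(x)+\rho(x,x')\big)\qquad(x,x'\in X). \tag{14}$$
Define
$$V(x)=\min\Big\{\zeta(x)+B\mu r(x),\ \min_{c:\,x_c=x}U_c\Big\},\qquad
\tau(x)=\min_{x'\in X}\big(V(x')+3B\mu\rho(x,x')\big).$$
The function $\tau$ is $3B\mu$-Lipschitz, and $\tau(x_c)\le U_c$. We check three further facts.

*It stays near $\zeta$.* By (13) and (14),
$$V(x')\ge\zeta(x')-2\kappa\mu r(x')\ge\zeta(x)-B\mu\big(r(x)+\rho(x,x')\big). \tag{15}$$
Together with $\tau\le V$, this gives $|\tau(x)-\zeta(x)|\le B\mu r(x)$.

*It is local.* If $x'\notin\mathcal N(x)$, then (9) and (15) give
$$V(x')+3B\mu\rho(x,x')\ge\zeta(x)+B\mu r(x)\ge V(x).$$
So the minimum defining $\tau(x)$ may be restricted to $\mathcal N(x)\cup\{x\}$.

*It satisfies the lower constraints.* Fix $e$ and $x'\in X$, and write $\delta=\rho(x_e,x')$. By (13) and (14),
$$L_e\le\zeta(x')+B\mu r(x')+B\mu\delta. \tag{16}$$
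Let $c$ be an upper constraint at $x'$. If $x_e\in\mathcal N(x')$, then $[c,e;x']\in I_{\omega t}$, so Lemma 6(b) gives $L_e-U_c\le2\kappa\mu\delta$. Otherwise $r(x')\le\delta$, and (13) and (16) give $L_e-U_c\le3B\mu\delta$. These bounds and (16) show that $L_e\le V(x')+3B\mu\delta$. Hence $L_e\le\tau(x_e)$.

It follows that, with $f^t=(f',0)+\tau v_t$, the pair $(f^t,C\mu)$ solves the $t$-transversal part of $I_\omega$. Moreover, $f^t(x)$ is within $C\mu r(x)$ of $z_\omega(x)$.

Define $f_\omega$ by the vote (8). Lemma 5 gives property 1. It also gives property 2, since balls are convex. Property 3 holds because the evaluation is a recursion of depth at most $D$ with $O(b)$ branches at each level.

For the empty word, we obtain a solution $(f,C\lambda)$ of $I$.

**Step 4: solving the coarse instance.** Split each fibre of $x\mapsto y(x)$ into as few groups of size at most $b$ as possible. There are at most $M/b+|Y|\le2M/R^3$ groups. Each group generates at most $R^A$ constraints (11), for an integer $A=A(D)$, and these share one site. They are linear inequalities in $(u,\lambda)\in\mathbb R^{D+1}$.

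Put $q=A+1$ and $T=m(D,q)$. Run $T$ rounds of reweighting in all groups simultaneously. In round $i$, form an instance from the nets of all groups and one trivial constraint at each anchor. If $R_0$ is large enough, it has at most
$$(2M/R^3)\cdot O(R\log R)\le M/R$$
constraints. Call for a $K$-solution $(g_i,\lambda_i)$. Then $\lambda_i\le K\operatorname{opt}(\widehat I)$. Each group with anchor $y$ receives the point $(g_i(y),\lambda_i)$.

Take $R_0\ge2^T$. By Lemma 8, each constraint of $\widehat I$ is violated in at most $A+1=q$ rounds. By Lemma 5 and monotonicity in $\lambda$,
$$g=\Phi_{D,q}(g_1,\dots,g_T),\qquad\lambda=C\max_i\lambda_i$$
is a solution of $\widehat I$. Step 3 and (12) now give a $CK$-solution of $I$.

**Cost.** We never store $\widehat I$. In each round we generate one group's constraints at a time, and recompute their weights from the earlier pairs $(g_i,\lambda_i)$. This takes $R^{O(1)}$ work and temporary storage per group. Step 3 is carried out one point at a time. All other data occupy $O(M)$ storage, and sorting takes $O(M\log M)$ work. ∎

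## 6. General metric spaces

**Proof of Theorem 1.** Put $\eta=\min\{\varepsilon,1/4\}$. Enlarge $a$ so that $a\ge4$ and Proposition 7 handles fewer than $R^3$ constraints with $O(R^a)$ work. Choose an integer $k\ge a/\eta$, and put
$$R=\max\{R_0,\lceil M^{1/k}\rceil\},\qquad b=R^3 .$$
Then $R^a$ and $b\log M$ are both $O(M^\eta)$.

Apply Proposition 9 recursively with this fixed $R$. Use Proposition 7 when fewer than $b$ constraints remain. The depth is at most $k$. So the number of instances and the total approximation factor are bounded in terms of $D$ and $\varepsilon$.

For each instance we precompute the neighbour lists. Its sites are copies of at most $N$ points of $E$. For each of these points, find the $b$ nearest ones (or all, if there are fewer) by linear-time selection. Sort them and list their first $b$ copies. This takes $O(N^2+Mb\log M)$ work and $O(Mb)$ storage. The stated upper bounds follow.

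*Weights without the triangle inequality.* A map is $\lambda$-Lipschitz for symmetric weights exactly when it is $\lambda$-Lipschitz for their shortest-path pseudometric. By (T4), we may replace this, within a factor 3, by the path metric of a graph with $O(N^{3/2})$ edges. The algorithm needs only neighbour lists, and complete distance lists for the instances with fewer than $b$ sites.

Attach the copies of sites by edges of length zero. At each vertex, order the sites of the current instance by distance and then by index. If a site is among the first $b$ at a vertex $v$, it is among the first $b$ at every vertex of a shortest path from it to $v$. So we can run Dijkstra's algorithm from all sites simultaneously, letting each vertex accept and forward only its first $b$ distinct sources. The work is
$$O\big(b(N^{3/2}+M)\log M\big)=O\big(M^{1/4}N^{3/2}+M^{1+\varepsilon}\big)=O(N^2+M^{1+\varepsilon}).$$

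*Lower bound.* Split $E$ into sets $A_0,A_1,A_2$, each of size at least $\lfloor N/3\rfloor$. Assign to their points the half-spaces $\{u_1\le0\}$, $\{u_1\ge1\}$ and $\{u_1\le1\}$, respectively. Let all distances between distinct points be 1. Suppose that an algorithm with factor $K$ returns $f$.

For every $x\in A_2$, there is $i\in\{0,1\}$ such that $\|f(x)-f(y)\|\ge1/2$ for all $y\in A_i$. Suppose the algorithm has not read one of these distances $\rho(x,y)$. Change it to $1/(4K)$. The result is still a metric, and the output is unchanged. The optimum is still 1: use first coordinates in $\{0,1\}$, equal at $x$ and $y$, and set all other coordinates to zero. But now $\operatorname{Lip}f\ge2K$, a contradiction. So at least $\lfloor N/3\rfloor^2$ distances were read. ∎

**Proof of Theorem 3(b).** Theorem 1 gives $\lambda_0$ with $\lambda_0/C\le|F|\le\lambda_0$. If $\lambda_0=0$, we are done. Otherwise bisect this interval using Theorem 3(a). We maintain a lower endpoint that is at most $|F|$ and an upper endpoint at which the algorithm returns a selection. After $O(\log(2/\varepsilon))$ steps, the interval has length at most $\varepsilon\lambda_0/(2C)\le\varepsilon|F|/2$. The selection returned at the upper endpoint is then $(2+\varepsilon)|F|$-Lipschitz. ∎

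## 7. Subsets of Euclidean space

We first obtain an algorithm with $M(\log M)^{O(1)}$ work. Proposition 9 will then remove the extra logarithms. The first step requires a vote among many points, with a Lipschitz constant independent of their number.

**Lemma 10 (a Lipschitz centerpoint).** *For all $d\ge0$ and $T\ge1$, there is a $C(d)$-Lipschitz map $Z_d:(\mathbb R^d)^T\to\mathbb R^d$, computable with $T^{O(1)}$ work, with the following property. Every inequality $\langle h,u\rangle\le\beta$ that fails at $p_j$ for fewer than $2^{-d}T$ indices $j$ holds at $Z_d(p_1,\dots,p_T)$.*

*Proof.* An inequality with $h=0$ that holds at one point holds everywhere. This settles such inequalities, and the case $d=0$.

Let $d\ge1$ and $k=\lceil2^{-d}T\rceil$. We must satisfy every inequality that fails for at most $k-1$ indices. Fix a direction $t$. Write $p_j=(p'_j,0)+\tau_jv_t$, and put $z'=Z_{d-1}(p_1',\dots,p_T')$. For $\gamma\in\mathbb R^{d-1}$, let $Q(\gamma)$ be the $k$-th smallest of the numbers
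$$\tau_j+\langle\gamma,z'-p'_j\rangle,\qquad j=1,\dots,T. \tag{17}$$
Put
$$\tau=\max_{\|\gamma\|_1\le\kappa}Q(\gamma),\qquad z^t=(z',0)+\tau v_t.$$
Order statistics and maxima preserve a common Lipschitz bound. So $z^t$ is $C(d)$-Lipschitz in $p$. We show that it satisfies each $t$-transversal inequality that fails for at most $k-1$ indices.

For a lower inequality $u_d\ge\ell(u')$, take $\gamma=\nabla\ell$. All but at most $k-1$ of the numbers (17) are at least $\ell(z')$. Hence $\tau\ge Q(\gamma)\ge\ell(z')$.

For an upper inequality $u_d\le\ell(u')$, let $\gamma$ attain the maximum defining $\tau$. All but at most $2(k-1)<2^{1-d}T$ indices satisfy
$$\tau+\langle\gamma,p'_j-z'\rangle\le\tau_j\le\ell(p'_j).$$
By induction, the inequality $\tau+\langle\gamma,u'-z'\rangle\le\ell(u')$ holds at $u'=z'$. Thus $\tau\le\ell(z')$.

By (5) and Lemma 5, $Z_d=\Phi_{d,d-1}(z^1,\dots,z^m)$ has the required property.

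To compute $\tau$, cut the polytope $\{\|\gamma\|_1\le\kappa\}$ by the $O(T^2)$ hyperplanes on which two distinct functions (17) agree. The function $Q$ is affine on each cell. So it suffices to examine the $T^{O(1)}$ vertices. ∎

From now on, $\rho$ is the $\ell_1$ metric on $\mathbb R^n$. Replacing a metric by one within a constant factor changes approximation factors only by a constant, since $\lambda$ may always be increased.

**Proposition 11.** *There is a positive integer $\nu=\nu(n,d)$ such that a $C$-solution of an instance in dimension $d$, with $M\ge2$ constraints and sites in $\mathbb R^n$, can be computed with $O(M\log^\nu M)$ work and storage.*

*Proof.* We use induction on $d$. The case $d=0$ is immediate.

*Hubs.* For each coordinate $l\le n$, build a balanced binary search tree on the $l$-th coordinates of the sites. For a site $x$, let $A_l(x)$ be the set of keys on the path from the root to $x_l$, inclusive. The *hubs* of $x$ are the points of
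$$\mathcal H(x)=A_1(x)\times\dots\times A_n(x).$$
There are $O(\log^nM)$ of them, and $x$ is one of them.

The lowest common ancestor of two keys lies between them. So any two sites $x,x'$ have a common hub $z$ with
$$\rho(x,z)+\rho(z,x')=\rho(x,x'). \tag{18}$$

Fix a direction $t$. Let $J$ be the instance on the set of hubs consisting of all $[c,e;z]$ with $z\in\mathcal H(x_c)\cap\mathcal H(x_e)$. By Lemma 6(a), $\operatorname{opt}(J)\le C\operatorname{opt}(I)$, where $I$ is the given instance. We solve $J$ without listing it.

*Sampling.* At each hub $z$, form the following family $\mathcal G_z$ of inequalities in $(u',\tau,\lambda)$:
$$\tau\le\ell_c(u')+\lambda\big(s_c+\rho(x_c,z)\big)\quad\text{for upper }c\text{ with }z\in\mathcal H(x_c),$$
$$\tau\ge\ell_e(u')-\lambda\big(s_e+\rho(x_e,z)\big)\quad\text{for lower }e\text{ with }z\in\mathcal H(x_e).$$
Each family has at most $M$ members, and their total size is $O(M\log^nM)$. They can be assembled by sorting the hubs. The constraint $[c,e;z]$ says exactly that the lower bound from $e$ does not exceed the upper bound from $c$.

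Run $T=\lceil\log M\rceil$ rounds of reweighting at all hubs, with the constant $R$ defined by $\log R=2^{d+2}$. In round $i$, form the subinstance of $J$ containing $[c,e;z]$ whenever both corresponding inequalities belong to the net at $z$. Retain all hubs as sites. This instance has $O(M\log^nM)$ constraints. By induction, compute a solution $(g_i,\lambda_i)$ with $\lambda_i\le C\operatorname{opt}(J)$.

At $(g_i(z),\lambda_i)$, every lower bound in the net at $z$ is at most every upper bound in it. Choose $\tau_i(z)$ between them, and give the point $(g_i(z),\tau_i(z),\lambda_i)$ to the reweighting procedure at $z$.

By Lemma 8, each member of $\mathcal G_z$ fails in at most $2T/\log R=2^{-d-1}T$ rounds. So each constraint of $J$ fails in at most $2^{-d}T<2^{-(d-1)}T$ rounds. By Lemma 10 and monotonicity in $\lambda$,
$$f'=Z_{d-1}(g_1,\dots,g_T),\qquad\mu=C\max_i\lambda_i$$
is a solution of $J$.

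*Lifting.* By (18), property $(*)$ holds. So (7), followed by the vote (8) over all $t$, gives a $C$-solution of $I$. To evaluate (7) at the sites, use (18) again:
$$\tau(x)=\min_{z\in\mathcal H(x)}\Big(2\kappa\mu\rho(x,z)+\min_{c:\,z\in\mathcal H(x_c)}\big(U_c+2\kappa\mu\rho(z,x_c)\big)\Big).$$
The inner minimum is computed once per hub.

Altogether there are $O(\log M)$ calls in dimension $d-1$, each of size $O(M\log^nM)$, and $M(\log M)^{O(1)}$ further work. This completes the induction. ∎

**Proof of Theorem 2.** We first provide neighbour lists using only linear storage. For an instance with $M'$ constraints, build the graph of (T3) on its distinct sites and give the edges their $\ell_1$ lengths. Attach repeated sites by edges of length zero. The path metric $\rho'$ satisfies $\rho\le\rho'\le2\sqrt n\,\rho$. Sort every adjacency list by length. All this takes $O(M'\log M')$ work and $O(M')$ storage.

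To find $b$ nearest vertices to $x$ in $\rho'$, run Dijkstra's algorithm until $b$ vertices are settled. While fewer than $b$ are settled, a shortest edge from a settled vertex to an unsettled one, if there is one, occurs among the first $b$ edges of its list. So a direct search takes $O(b^4)$ work, whatever the degrees. We may therefore apply Proposition 9 with $\rho'$. Passing between $\rho$ and $\rho'$, both for the instance and for its calls, loses a factor depending only on $n$.

Let $M$ be the original number of constraints, let $\nu=\nu(n,D)$, and put
$$R=\max\{R_0,\lfloor(\log M)^{1/a}\rfloor\}.$$
Since $R_0\ge2$, we have $R\ge(\log M)^{1/(2a)}$. Also $R^a=O(\log M)$.

Apply Proposition 9 recursively with this fixed $R$ to depth $2a\nu$, building a new graph for each instance. Stop earlier if fewer than $R^3$ constraints remain. The number of instances and the accumulated approximation factor depend only on $n$ and $D$. Each reduction takes $O(M\log M)$ work and $O(M)$ storage.

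Each terminal instance has at most
$$\max\{R^3,\ M/R^{2a\nu}\}\le\max\{R^3,\ M/\log^\nu M\}$$
constraints. Proposition 11 solves it with $O(M)$ work and storage. This proves the theorem. ∎

## References

[BP] K. Baker, A. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, *Math. Z.* 143 (1975).

[CK] P. Callahan, S. R. Kosaraju, Faster algorithms for some geometric graph problems in higher dimensions, *SODA* 1993. See also G. Narasimhan, M. Smid, *Geometric Spanner Networks*, Cambridge, 2007, Chapter 9.

[Cl] K. Clarkson, Las Vegas algorithms for linear and integer programming when the dimension is small, *J. ACM* 42 (1995).

[CM] B. Chazelle, J. Matoušek, On linear-time deterministic algorithms for optimization problems in fixed dimension, *J. Algorithms* 21 (1996).

[FI] C. Fefferman, A. Israel, *Fitting Smooth Functions to Data*, CBMS 135, AMS, 2020.

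[FP] C. Fefferman, B. Pegueroles, Efficient algorithms for approximate smooth selection, *J. Geom. Anal.* 31 (2021).

[FS] C. Fefferman, P. Shvartsman, Sharp finiteness principles for Lipschitz selections, *Geom. Funct. Anal.* 28 (2018).

[JKLS] S. Jiang, M. Kapralov, L. Li, A. Sidford, Generalized flow in nearly-linear time on moderately dense graphs, arXiv:2510.17740.

[LTF] Y. Li, J. Tang, C. Fang, Strongly polynomial linear programming in $O(nm^2+m^{50})$ operations, arXiv:2612.15390.

[Ma] J. Matoušek, Approximations and optimal geometric divide-and-conquer, *J. Comput. System Sci.* 50 (1995).

[Me] N. Megiddo, Linear programming in linear time when the dimension is fixed, *J. ACM* 31 (1984).

[OA] OpenAI, Strongly polynomial linear programming, preprint, November 2026.

[PY] K. Przesławski, D. Yost, Continuity properties of selectors and Michael's theorem, *Michigan Math. J.* 36 (1989).

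[RTZ] L. Roditty, M. Thorup, U. Zwick, Deterministic constructions of approximate distance oracles and spanners, *ICALP* 2005.

[Sc] R. Schapire, The strength of weak learnability, *Machine Learning* 5 (1990).

[S01] P. Shvartsman, On Lipschitz selections of affine-set valued mappings, *Geom. Funct. Anal.* 11 (2001).

[S20] P. Shvartsman, The core of a 2-dimensional set-valued mapping. Existence criteria and efficient algorithms for Lipschitz selections of low dimensional set-valued mappings, arXiv:2010.04540.

[S23] P. Shvartsman, Existence criteria for Lipschitz selections of set-valued mappings in $\mathbf R^2$, arXiv:2306.14042.

[S25] P. Shvartsman, Efficient algorithms for Lipschitz selections of set-valued mappings in $\mathbf R^2$: long version, arXiv:2503.19094.

[TZ] M. Thorup, U. Zwick, Approximate distance oracles, *J. ACM* 52 (2005).
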